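# Fermion helicity flip in strong gravitational fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The helicity flip of a Dirac particle of mass $m$ and energy $E$, scattered by a static spherical body of mass $M$, is studied to all orders in $GM$ and without a semiclassical approximation. We prove that its high-energy behavior is governed by the light rings of the body. Maximized over incident beams, the flip probability is of order $m^2/E^2$ for a star without light rings, and is asymptotic to $(m/6E)^2\ln^2(GME)$ for a Schwarzschild black hole. For an ultracompact star it equals one at arbitrarily high energies, however small the nonzero mass.

&nbsp;

Whether gravity can reverse the helicity of a fast fermion is an old question [1], to which massive neutrinos have given new weight. Aldrovandi, Matsas, Novaes and Spehler [2] answered it for one-graviton exchange: the flip requires a mass, and its probability scales as $m^2/E^2$. Dolan, Doran and Lasenby [3] carried the Born series for a black hole to second order and computed phase shifts numerically, and approximate analytic phase shifts were given in Ref. [4]. Most other work follows the spin along a classical orbit [5–9]. In that setting Dvornikov [7] found helicity to be conserved in ultrarelativistic scattering by any gravitational field, while Geng *et al.* [9] derived the logarithmic divergence of the precession angle near the critical orbit. We know of no estimate of the flip that holds for the full wave equation in a strong field, uniformly in the angular momentum. In this letter we obtain such estimates for a heavy spherical target. We find that the $m^2/E^2$ law survives to all orders for stars without light rings, acquires a squared logarithm for a black hole, and fails for ultracompact stars. The precise statements are Eqs. (15) and (18), Eq. (30), and Eq. (22), respectively.

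We set $\hbar$ and the speed of light to one, and write the metric as

$$ds^2=N^2dt^2-r^2\,(dz^2+d\Omega^2).\tag{1}$$

Here $r$ is the areal radius, $e^z$ is the isotropic radius, and a prime will denote $d/dz$. Light rings are the critical points of $R\equiv r/N$, maxima being stable and minima unstable. The letters $c$ and $C$ stand for positive constants that depend only on the background.

By a *star* we mean a horizonless metric that is Schwarzschild beyond some radius and has a regular center. That is, as $z\to-\infty$, $re^{-z}$ tends to a positive constant, $r'/r\to1$, $N\to N_0>0$ and $N'=O(r^2)$. We take $r'$ and $N'$ to be locally Lipschitz, which allows jumps in the density, and we assume attractive gravity, with $N'>0$ and $|N''|\le CN'$. The fermion interacts with the star only through the metric.

For total angular momentum $j$, let $\kappa=j+\frac12$. The two parities correspond to $k=\pm\kappa$ in the radial Dirac equations [10]

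$$u'=-ku+(ER+mr)\,v,\qquad v'=kv-(ER-mr)\,u,\tag{2}$$

where $u$ and $v$ multiply the upper and lower spherical spinors. With $\mu\equiv m/E$, define

$$\tanh\eta=\mu N,\qquad K=ER\sqrt{1-\mu^2N^2},\tag{3}$$

so that $ER\pm mr=Ke^{\pm\eta}$. Put $(u,v)=(e^{\eta/2}U,\,e^{-\eta/2}Y)$ for $k=\kappa$, and $(u,v)=(e^{\eta/2}Y,\,-e^{-\eta/2}U)$ for $k=-\kappa$. (A similar rescaling is used in nuclear scattering [11].) Both parities then obey

$$U'=-\lambda U+KY,\qquad Y'=\lambda Y-KU,\qquad \lambda=\kappa+\tfrac12 s\,\eta',\tag{4}$$

with $s=1$ and $s=-1$, respectively. We let $s$ range over $[-1,1]$, and we keep $\mu$ below a constant fixed by the background, so that $\lambda\ge\kappa/2$.

Introduce $dy=K\,dz$ and $w=\lambda/K$. The combinations $\alpha=U+iY$ and $\beta=U-iY$ satisfy $\alpha_y=-i\alpha-w\beta$ and $\beta_y=i\beta-w\alpha$. At infinity $w$ decreases like $1/y$, so they become incoming and outgoing waves. We select the solution that is regular at the center, or ingoing at the horizon ($\beta\to0$), and define $S_s$ by

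$$\alpha e^{iy}\to1,\qquad \beta e^{-iy}\to S_s\qquad(y\to\infty).\tag{5}$$

The Coulomb logarithm is contained in $y$ and does not depend on $s$.

In flat space the helicity operator sends the upper component $u$ of the $k=\kappa$ wave into $(du/dr+\kappa u/r)/p=e^{\eta/2}Y$, where $p$ is the momentum. It therefore exchanges the two parities and leaves $(U,Y)$ unchanged, so the asymptotic helicity states are their sum and difference. The flip probability in the $j$th wave, and its least upper bound, are

$$\mathcal P_j(E)=\tfrac14\,|S_1-S_{-1}|^2,\qquad \mathcal P(E)=\sup_j\mathcal P_j(E).\tag{6}$$

For any normalized incident packet of definite helicity, the flip probability is an average of the $\mathcal P_j(E)$. Thus $\mathcal P(E)$ measures the largest flip that a beam of energy $E$ can undergo.

Equation (4) gives $(U\partial_sY-Y\partial_sU)'=\eta'UY$. The bracket equals $\frac i2(\alpha\,\partial_s\beta-\beta\,\partial_s\alpha)$, which vanishes at the inner boundary and tends to $\frac i2\partial_sS$ at infinity. Hence, exactly,

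$$\frac{dS}{ds}=-i\int\eta'\;2UY\,dz .\tag{7}$$

To estimate this integral we use the densities

$$n=|U|^2+|Y|^2,\qquad d=|U|^2-|Y|^2,\qquad a+iJ=2\bar UY,\qquad F=n-wa .\tag{8}$$

They satisfy $n^2=a^2+d^2+J^2$, the flux $J$ is constant, and

$$n'=-2\lambda d,\qquad a'=-2Kd,\qquad d'=2K(a-wn),\qquad F'=-w'a .\tag{9}$$

It follows that

$$\Big(\frac F{1+w}\Big)'=-\,w'\,\frac{n+a}{(1+w)^2},\qquad \Big(\frac F{1-w}\Big)'=w'\,\frac{n-a}{(1-w)^2}.\tag{10}$$

Since $n\ge|a|$, these ratios are monotone wherever $w$ is.

Consider first a star. The regular solution can be taken real, with $U\simeq\sin(y+\delta_s)$ and $Y\simeq\cos(y+\delta_s)$ at infinity, and $S_s=-e^{2i\delta_s}$. Then $\mathcal P_j=\sin^2\Delta_j$, where $\Delta_j=\delta_{-1}-\delta_1$. Since $F$ runs from $0$ at the center to $1$ at infinity, Eqs. (7) and (9) give

$$\Delta_j=\frac12\int_{-1}^1ds\int\eta'a\,dz,\qquad \int(-w')\,a\,dz=1 .\tag{11}$$

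As a check, take a point mass to first order in $G$. Then $\eta'=GMmE/(p^2r)$ and $-w'=\kappa/(pr)$ are proportional, and the sum rule yields

$$\Delta_j=\frac{GMmE}{p\,\kappa}+O(G^2).\tag{12}$$

At impact parameter $\kappa/p$, the angle $2\Delta_j$ is the known lag of the spin behind the momentum [6], and it displays the $m/E$ suppression of Ref. [2].

Suppose now that the star has no light ring, so that $R'/R\ge c$. Uniformly in $z$, $s$ and $j$ we have $-w'/w=(R'/R)[1+O(\mu)]$, and $w$ is decreasing. Integrating Eq. (10) inward from infinity gives $F\le1+w$ everywhere, and $F\ge1-w$ where $w<1$. Because $F\ge-(1+w)a$ and $|F-n|\le wn$, we obtain

$$a\ge-1,\qquad\qquad \frac{1-w}{1+w}\le n\le\frac{1+w}{1-w}\quad(w<1).\tag{13}$$

Moreover, $a\ge0$ where $w\ge1$. Indeed $0<U<Y$ near the center, and Eq. (4) prevents the solution from reaching $U=0$ or $U=Y$ while $\lambda>K$.

Thus $|a|\le a+2$ for $w<1$, and $|a|=a$ otherwise. The sum rule then gives $\int|w'||a|\,dz\le3$. The same integral restricted to $w\ge\frac12$ is at most $F|_{w=1/2}+1\le\frac52$, while $|a|\le n\le3$ for $w\le\frac12$. Inserting these facts in Eq. (11), we find

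$$|\Delta_j|\le\min\Big\{\,5\sup\frac{w\eta'}{|w'|}+3\int\eta'dz,\;\;\;3\sup\frac{\eta'}{|w'|}\,\Big\},\tag{14}$$

the suprema being over $z$ and $s$. Now $\eta'=\mu N'[1+O(\mu^2)]$ and $w=(b/R)[1+O(\mu)]$, where $b\equiv\kappa/E$. Therefore

$$\mathcal P_j\le\frac{m^2}{E^2}\Big[1+O\Big(\frac mE\Big)\Big]\Big(\min\Big\{\,5\sup R\frac{dN}{dR}+3(1-N_0),\;\;\frac3b\sup R^2\frac{dN}{dR}\Big\}\Big)^2 .\tag{15}$$

Both suprema are finite, and the error term is uniform in $j$ and in the coupling $GME$.

To see that the order $m^2/E^2$ is attained, we pass to second-order form. For any star, $U_y=Y-wU$ and

$$U_{yy}=(V-1)\,U,\qquad V=w^2-w_y=(b/R)^2\,[1+O(\mu)+O(1/\kappa)].\tag{16}$$

Using $a=(U^2)_y+2wU^2$ and integrating by parts in Eq. (11), we get

$$\Delta_j=\int_{-1}^1ds\int\partial_sV\,U^2dy,\qquad \partial_sV=\frac{\eta'}{K^2}\Big[\lambda-\frac{\eta''}{2\eta'}+\frac{K'}{2K}\Big]\ge\frac{\kappa\eta'}{2K^2},\tag{17}$$

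where the inequality holds for all large $\kappa$. We shall also use an elementary property of Eq. (16). If $|V|\le C$ on a $y$-interval of unit length, then $\int U^2dy$ over that interval is at least $c\,(U^2+U_y^2)$, evaluated at any of its points.

For a star without light rings, take $\kappa=\lceil GME\rceil$ with $E$ large. The region $\frac14\le w\le\frac12$ has $y$-length at least $c\kappa$. In it $\partial_sV\ge c\mu/\kappa$, and $n\ge\frac13$ by Eq. (13). Hence $\Delta_j\ge c\mu$, and together with Eq. (14) this proves that, for all large $E$,

$$c\,\frac{m^2}{E^2}\le\mathcal P(E)\le C\,\frac{m^2}{E^2}\qquad\text{(star without light rings).}\tag{18}$$

We turn next to a star whose outermost light ring is a strict minimum of $R$, as happens for every star of radius less than $3GM$. Since $R\to0$ at the center, a stable ring lies further in [12], and such rings are known to support long-lived modes [13]. We will show that the mass splits the modes of opposite parity enough to produce a complete flip.

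Choose $z_1<z_2<z_3$, with $z_2$ and $z_3$ just outside the outermost ring, and constants $b_1<b_2$ such that

$$R'>0\ \text{ for } z\ge z_2,\qquad R(z_3)<b_1<R(z_1),\qquad b_2>\max_{z\le z_2}R .$$

Let $\kappa$ be large and let $E$ vary so that $b_1\le b\le b_2$. By Eq. (16), $[z_2,z_3]$ is then a barrier with $V\ge1+c$, and its $y$-length is at least $c\kappa$.

Define the Prüfer angle [14] by $\tan\phi=U/U_y$. It obeys $\phi_y=\cos^2\phi+(1-V)\sin^2\phi$, and $\phi-y$ tends to the phase shift. For the regular solution, Eq. (17) and the property stated after it give, at $z_2$,

$$\partial_s\phi=-\frac{1}{U^2+U_y^2}\int_{z\le z_2}\partial_sV\,U^2dy\le-\gamma,\qquad \gamma\equiv c\mu/\kappa .\tag{19}$$

For $s=0$, let $U_1$ be the solution with $U_1=0$ and $U_{1y}=1$ at $z_2$, and write $U_1\simeq A\sin(y+\vartheta)$ at infinity. In the barrier $U_1$ grows monotonically to at least $e^{c\kappa}$. There $F_y=|w_y|a\ge(c/\kappa)(U_1^2)_y$, so $F(z_3)\ge e^{c\kappa}$ with a smaller $c$. Beyond $z_3$ the ratio $F/(1+w)$ increases, by Eq. (10), and therefore

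$$A^2=F(\infty)\ge e^{c\kappa}.\tag{20}$$

Let $U_2\simeq A^{-1}\cos(y+\vartheta)$ be a second solution. The Wronskian shows that $U_2(z_2)=1$, so its angle $\phi_2$ at $z_2$ lies in $(0,\pi)$ and is continuous in $E$. The solution $U_2+XU_1$ has $\cot\phi=\cot\phi_2+X$ at $z_2$, and its asymptotic phase differs from that of $U_2$ by $-\arctan(XA^2)$. The asymptotic phase is increasing in the initial angle, and $|d\cot\phi/d\phi|\ge1$. Consequently, raising or lowering the initial angle from $\phi_2$ by at least $\gamma$ raises or lowers that phase by at least $\arctan(\gamma A^2)$.

We now tune the energy, still at $s=0$. At $b=b_2$ we have $V>1$ for all $z\le z_2$, so the regular solution has $0<\phi(z_2)<\pi/2$. At $b=b_1$ we have $V\le1-c$ on a $y$-interval of length $c\kappa$ around $z_1$, so $\phi(z_2)\ge c\kappa$. Hence $\phi(z_2)=\phi_2+\pi$ at some intermediate energy.

At that energy, by Eq. (19), the regular solutions with $s=-1$ and $s=1$ reach $z_2$ with angles at least $\gamma$ above and below $\phi_2+\pi$, respectively. Since $V$ increases with $s$, Sturm comparison shows that replacing their potentials by that of $s=0$ for $z>z_2$ can only reduce their final phase difference. Thus

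$$\Delta_j\ge2\arctan(\gamma A^2)>\pi/2,\tag{21}$$

provided $\gamma A^2>1$. By Eq. (20) this holds even if $\mu$ is as small as $e^{-c'\kappa}$, for a suitable $c'>0$. In particular it holds for any fixed $m>0$ once $j$ is large.

Finally, $\Delta_j\to0$ as $E\to\infty$ at fixed $j$. To see this, choose $z_0$ with $R'>0$ for $z\le z_0$. On $z\ge z_0$ both $w$ and its total variation tend to zero, and $|F'|\le|w'|F/(1-w)$ gives $F,n\to1$ uniformly there. On $z\le z_0$ the function $w$ decreases, so the argument leading to Eq. (14) applies, with at most a factor of two. Hence $\Delta_j=O(\mu)$. By continuity, $\Delta_j$ passes through $\pi/2$ at some energy above the one in Eq. (21). We conclude that for every $m>0$ and every sufficiently large $j$ there is an energy $E_j\ge\kappa/b_2$ with

$$\mathcal P_j(E_j)=1\qquad\text{(ultracompact star).}\tag{22}$$

It remains to treat the Schwarzschild black hole. Let $\omega=GME$ be large, $\mu$ small, and $x=GM/r$. Then $N^2=1-2x$, $N'=x$, $x'=-xN$, and

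$$\eta'=\frac{\mu x}{1-\mu^2N^2},\qquad w=\frac{\lambda\,xN}{\omega\sqrt{1-\mu^2N^2}},\qquad \frac{w'}{w}=\frac{3x-1}{N}+O(\mu).\tag{23}$$

The error term is $O(\mu)$ together with its derivatives. So $w$ vanishes at both ends and has a single maximum $w_c$, at a point $z_c$ where $x=\frac13+O(\mu)$ and $(\ln w)''=-1+O(\mu)$. Flux conservation gives $F=(1+|S|^2)/2\le1$ at infinity and $F=|J|=(1-|S|^2)/2$ at the horizon.

We estimate Eq. (7) for each $s$ in three ranges of $w_c$. If $w_c\le\frac12$, then $|F'|\le2|w'|F$, so $n\le C$ and $|dS/ds|\le C\mu$.

If $w_c\ge3$, we use a multiplier of Morawetz type [15]. Integrating Eq. (10) from each end gives $F\le1+w$, so $a\ge-1$ and $n\le1+w+w|a|$. Let $\chi(w)$ fall linearly from $1$ at $w=2$ to $0$ at $w=\frac52$, and let $\psi(w)$ rise linearly from $0$ at $w=1$ to $1$ at $w=2$, both being constant elsewhere. For a constant $B$, the function $H=\mathrm{sgn}(z-z_c)\,\chi F-(B/\omega)\,\psi d$ has a total increment of $1$, and

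$$H'=\chi|w'|a+|\chi_ww'|F+\frac{2B}\omega\,\psi K(wn-a)-\frac B\omega\,\psi_ww'd .\tag{24}$$

Where $w\ge2$, the third term is at least $B\lambda n/\omega$. Since $|w'|\le C\kappa/\omega$, a sufficiently large $B$ makes $H'\ge\kappa n/\omega\ge cn$ there. Where $w\le2$, we have $H'\ge|w'|(|a|-2)-(B/\omega)|w'|(3+2|a|)$. Integration gives, for large $\omega$,

$$\int_{w\le2}|w'||a|\,dz+\int_{w\ge2}n\,dz\le C .$$

By Eq. (23), $\eta'\le C\mu|w'|$ on $w\le2$, and $\eta'\le C\mu$ everywhere. Since $|2UY|\le|a|+\frac12$, we again find $|dS/ds|\le C\mu$.

The logarithm comes from the range $\frac12<w_c<3$, in which $\kappa$ is comparable to $\omega$. Put $\epsilon=1-w_c^2$ and $\xi=\mathrm{sgn}(z-z_c)\sqrt{w_c^2-w^2}$, so that $\sigma^2\equiv1-w^2=\epsilon+\xi^2$. The function $\xi$ is smooth, and $\xi'$ is uniformly bounded and of uniformly bounded variation. Also $\xi'\ge c$ where $w\ge\frac14$, and $\xi'(z_c)=w_c[1+O(\mu)]$. Fix a large number $L$ and define

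$$\tau=\max(|\epsilon|,\,1/\kappa)^{1/2},\qquad \sigma_1=L\,(\tau/\kappa)^{1/3},\qquad\text{so that}\qquad L\kappa^{-1/2}\le\sigma_1\le L\tau .\tag{25}$$

We divide the line into an allowed region $\sigma^2\ge\sigma_1^2$, a transition region $|\sigma^2|\le\sigma_1^2$, and a forbidden region $\sigma^2\le-\sigma_1^2$. The last two may be empty. The allowed region has an outer part, $\xi\ge0$, and an inner part, $\xi\le0$. Constants that depend on $L$ are denoted by $C_L$.

In the allowed region we use the adiabatic invariant $I=F/\sigma$, controlling its error by a total variation, as in Liouville–Green theory [16]. Equation (9) gives the exact relations

$$(I+\zeta d)'=\zeta'd,\qquad a=\frac{wI}\sigma+\frac{d'}{2K\sigma^2},\qquad \zeta\equiv\frac{w'}{2K\sigma^3}=-\frac{\xi\xi'}{2\lambda\sigma^3}.\tag{26}$$

The bilinears $\tilde n=U^2+Y^2$, $\tilde d=U^2-Y^2$ and $\tilde a=2UY$ also obey Eq. (9). They therefore obey Eq. (26), with $\tilde I=(\tilde n-w\tilde a)/\sigma$, and $\tilde I$ equals $S$ at infinity and $0$ at the horizon. From $2F=(1+w)|U-Y|^2+(1-w)|U+Y|^2$ we have $|d|\le|\tilde d|\le I$.

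Now $|\xi|\le\sigma+\tau$, and $\xi/\sigma^3$ has at most two extrema. By Eq. (25), both the supremum of $|\zeta|$ and the variation of $\zeta$ are at most $C/L^2$. Applying Gronwall's inequality from each end gives $I\le2$. It follows that $\tilde I=S+O(L^{-2})$ in the outer part and $\tilde I=O(L^{-2})$ in the inner part. When the second relation of Eq. (26) is inserted in Eq. (7), the term with $\tilde d'$ contributes, after integration by parts, at most $C\mu/(\kappa\sigma_1^2)\le C\mu$.

The transition region has length at most $C\sigma_1^2/\tau$. There we use $I_1=(n-w_1a)/\sigma_1$, with the constant $w_1=\sqrt{1-\sigma_1^2}$. This quantity equals $I$ at the edge of the allowed region, and it satisfies $|d|\le I_1$ and $n\le2I_1/\sigma_1$. Since $|I_1'|=2K|w-w_1||d|/\sigma_1\le C\kappa\sigma_1I_1$, it grows by at most a factor $\exp(C\kappa\sigma_1^3/\tau)=\exp(CL^3)$. Hence in this region $|d|\le C_L$ and $\int n\,dz\le C_L\sigma_1/\tau\le C_L$.

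In the forbidden region, Eq. (9) and $n^2\ge a^2+J^2$ give

$$-d'\ge2K(w-1)\,n\ge cn,\qquad\qquad -d'\ge2K\sqrt{w^2-1}\;|J| .\tag{27}$$

Since $|d|\le C_L$ at its end points, the first inequality yields $\int n\,dz\le C_L$. The transition and forbidden regions thus contribute at most $C_L\mu$ to Eq. (7). The second inequality bounds the absorbed flux:

$$1-|S|^2\le\frac{C_L}{\kappa|\epsilon|}\qquad\text{if }\ \epsilon\le-2\sigma_1^2 .\tag{28}$$

Only $\int\eta'w\,dz/\sigma$ over each allowed part is left to compute. The portion $w\le\frac14$ gives $O(\mu)$. On the rest, $\eta'w\,dz=(\mu/3)[1+O(\mu)+O(\xi)]\,d\xi$, and $\int|\xi|\,d\xi/\sigma\le1$. The primitive of $1/\sigma$ with respect to $|\xi|$ is $\ln(|\xi|+\sigma)$, and at the end nearest to $z_c$ we have $\tau\le|\xi|+\sigma\le CL\tau$. Each part therefore gives $(\mu/3)[1+O(\mu)]\ln(1/\tau)$, up to $C_L\mu$. Collecting terms,

$$\Big|\frac{dS}{ds}+\frac{i\mu}3\,S\ln\frac1\tau\Big|\le C\,(L^{-2}+\mu)\,\mu\ln\omega+C_L\,\mu .\tag{29}$$

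We now let $\omega\to\infty$ with $\mu\ln\omega\to0$, and afterwards $L\to\infty$. Since $\kappa^{-1/2}\le\tau\le3$, the three ranges together give $|dS/ds|\le[\frac16+o(1)]\,\mu\ln\omega$, uniformly in $j$ and $s$. By Eq. (6), the same bound holds for $\mathcal P_j^{1/2}$.

To saturate it, take $\kappa=\lceil K_{\min}+\ln\omega\rceil$, where $K_{\min}\simeq3\sqrt3\,\omega$ is the minimum of $K$. Then $w_c=[\kappa+O(\mu)]/K_{\min}$, so $-\epsilon$ is comparable to $\ln\omega/\omega$ for all $s$. Hence $\ln(1/\tau)=[\frac12+o(1)]\ln\omega$, and Eq. (28) gives $|S|\to1$. Because $\mu\ln\omega\to0$, we have $S_s=S_0+o(1)$, and Eq. (29) integrates to $S_1-S_{-1}=-\frac i3\,\mu\ln\omega\,[S_0+o(1)]$. We arrive at

$$\mathcal P(E)=[1+o(1)]\,\frac{m^2}{36E^2}\,\ln^2(GME)\qquad\text{(black hole),}\tag{30}$$

valid as $GME\to\infty$ with $(m/E)\ln(GME)\to0$, and in particular as $E\to\infty$ at fixed $m$ and $M$.

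Equation (30) has a simple interpretation. Near the photon sphere the classical spin lags by $m/3E$ per radian of orbit [9], and an orbit can wind indefinitely. A wave cannot be aimed more precisely than its wavelength, so, as at any barrier top [17], the winding stops at about $\ln(GME)$ radians. For a neutrino of mass $0.1$ eV and energy $10$ MeV scattered by a black hole of ten solar masses, $GME\simeq7\times10^{17}$. The leading logarithm then gives $\mathcal P\simeq5\times10^{-15}$ for the most favorable beam.

To sum up, the $m^2/E^2$ law found at tree level [2] holds to all orders in $GM$ for stars without light rings, with the explicit bound (15). A Schwarzschild black hole multiplies it by $\frac1{36}\ln^2(GME)$. In both cases we obtain a proof from the Dirac equation, with the optimal rate, of the high-energy helicity conservation found quasiclassically in Ref. [7]. For an ultracompact star that conservation does not hold uniformly over beams: any nonzero mass gives a complete flip at arbitrarily high energies, whereas a massless fermion, for which $\eta'=0$, never flips. This effect relies on tunneling, and we expect the resonances to be extremely narrow. The three regimes parallel the known dependence of semiclassical resolvent bounds on trapping [18]. Our treatment keeps the background fixed and spherical. It does not cover recoil, graviton loops, rotation, or a degenerate outermost light ring.

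&nbsp;

[1] Y. Q. Cai and G. Papini, Phys. Rev. Lett. **66**, 1259 (1991); J. Anandan, Phys. Rev. Lett. **68**, 3809 (1992).

[2] R. Aldrovandi, G. E. A. Matsas, S. F. Novaes, and D. Spehler, Phys. Rev. D **50**, 2645 (1994), gr-qc/9404018.

[3] S. Dolan, C. Doran, and A. Lasenby, Phys. Rev. D **74**, 064005 (2006).

[4] I. I. Cotăescu, C. Crucean, and C. A. Sporea, arXiv:1409.7201; I. I. Cotăescu and C. A. Sporea, arXiv:1811.07723.

[5] Yu. N. Obukhov, A. J. Silenko, and O. V. Teryaev, arXiv:1106.0173.

[6] G. Baym and J.-C. Peng, arXiv:2103.11209, Eq. (8).

[7] M. Dvornikov, arXiv:2206.00042, Appendix A.

[8] R. Saadati, F. Hammad, S. Novoa-Cattivelli, M. Simard, and N. Fleury, arXiv:2502.15593.

[9] J. Geng, Y. Xiang, Q. Jiang, and X. Pang, arXiv:2607.25617.

[10] D. R. Brill and J. A. Wheeler, Rev. Mod. Phys. **29**, 465 (1957).

[11] J. Piekarewicz, nucl-th/9306011.

[12] P. V. P. Cunha, E. Berti, and C. A. R. Herdeiro, Phys. Rev. Lett. **119**, 251102 (2017).

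[13] S. Chandrasekhar and V. Ferrari, Proc. R. Soc. London A **434**, 449 (1991); V. Cardoso *et al.*, arXiv:1406.5510. For the fine structure of massive Dirac modes of black holes, see R. A. Konoplya and A. Zhidenko, arXiv:1712.06667.

[14] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964), Chap. XI.

[15] C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6.

[17] K. W. Ford, D. L. Hill, M. Wakano, and J. A. Wheeler, Ann. Phys. (N.Y.) **7**, 239 (1959).

[18] N. Burq, Acta Math. **180**, 1 (1998); J.-F. Bony, N. Burq, and T. Ramond, C. R. Math. **348**, 1279 (2010).
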